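\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}
\newcommand{\R}{\mathbb{R}}
\newcommand{\f}{\frac}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the one-scale regularity criterion without pressure
for the Navier--Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Wang, Wu and Zhou proved that a suitable weak solution of the
three-dimensional Navier--Stokes equations is bounded near the origin if
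$$
\iint_{Q(1)}|u|^{\f52+\delta}\,dxdt\leq\varepsilon(\delta)
$$
for some $\delta>0$. We give a short, self-contained proof. One energy
estimate shows that the velocity differs from a solution of the Stokes system
by a superlinearly small error. This gives decay of a single scale-invariant
norm of the velocity, and boundedness follows from Tonelli's theorem. The proof
uses no compactness, no decay estimate for the pressure and no earlier
regularity criterion.
\end{abstract}

\section{Introduction}\label{intro}

This paper concerns the interior regularity of a velocity field $u$ which,
together with a pressure $\Pi$, solves the three-dimensional Navier--Stokes
equations
\begin{equation}\label{NS}
\partial_t u-\Delta u+u\cdot\nabla u+\nabla\Pi=0,\qquad \Div u=0.
\end{equation}

The partial regularity theory of Caffarelli, Kohn and Nirenberg \cite{CKN}
rests on $\varepsilon$-regularity criteria. In the version of Lin \cite{Lin}
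and of Ladyzhenskaya and Seregin \cite{LS}, a suitable weak solution is bounded
in $Q(1/2)$ as soon as
$$
\iint_{Q(1)}|u|^3+|\Pi|^{\f32}\,dxdt\leq\varepsilon .
$$
Guevara and Phuc \cite{GP} and He, Wang and Zhou \cite{HWZ} lowered the
exponents. Wolf \cite{W10,W15} used a local pressure projection to show that
the condition
\begin{equation}\label{wolf}
\iint_{Q(1)}|u|^p\,dxdt\leq\varepsilon
\end{equation}
suffices when $p=3$. After further work of Chae and Wolf \cite{CW}, the value
$p=20/7$ was reached by Jiu, Wang and Zhou \cite{JWZ}, and every $p>5/2$ by
Wang, Wu and Zhou \cite[Theorem 1.1]{WWZ}. Our purpose is to give a simple
proof of this last result, in the following form.

\begin{theorem}\label{main}
For every $\delta>0$ there are positive constants $\varepsilon$ and $C$,
depending only on $\delta$, with the following property. If $(u,\Pi)$ is a
suitable weak solution of \eqref{NS} in $Q(1)$ and
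\begin{equation}\label{small}
\iint_{Q(1)}|u|^{\f52+\delta}\,dxdt\leq\varepsilon,
\end{equation}
then $u\in L^\infty(Q(1/4))$ and
\begin{equation}\label{bound}
\|u\|_{L^\infty(Q(1/4))}\leq C\|u\|_{L^{\infty}(-1,0;L^2(B(1)))}.
\end{equation}
\end{theorem}

\begin{remark}
The conclusion in \cite{WWZ} is $u\in L^\infty(Q(1/16))$. Suitability may be
understood either in the classical sense or, as in \cite{WWZ}, in Wolf's sense;
see Remark \ref{remwolf}. The solutions $u=a(t)e_1$, $\Pi=-a'(t)x_1$, which are
among Serrin's examples \cite{Serrin}, show that the right-hand side of
\eqref{bound} cannot be replaced by a constant.
\end{remark}

Let us recall the existing arguments. In \cite{WWZ}, a Caccioppoli inequality
is derived from Wolf's projection by an iteration over radii. It is followed by
an induction with the backward heat kernel, which needs a decay lemma for the
pressure, and then by Serrin's criterion. Kwon \cite{Kwon} gave another proof,
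which also covers mixed norms and distributional pressures. There a localized
Leray projection turns \eqref{NS} into a system with drift and force, and an
$\varepsilon$-regularity theory for that system is built along the lines of the
compactness method of \cite{Lin,JS}. Further mixed and anisotropic norms are
treated in \cite{LWZ,WWZ2}. Albritton, Barker and Prange \cite{ABP} found a
concise proof of the criterion \eqref{wolf} with $p=4$, for solutions that are
smooth before the final time. It uses weak-strong uniqueness, and they note
that it does not appear to work for $p<4$.

Our proof compares $u$ with a solution of the linear Stokes system, chosen
afresh at each scale. Let $\mathbb P$ be the Leray projection in $\R^3$ and
$R_i$ the Riesz transforms. Put $F=\mathbf 1_{Q(1)}\,u\otimes u$ and
\begin{equation}\label{split}
v(t)=-\int_{-1}^t e^{(t-s)\Delta}\,\mathbb P\Div F(s)\,ds,\qquad
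q=R_iR_jF_{ij},\qquad h=u-v.
\end{equation}
Then $h$ solves the homogeneous Stokes system in $Q(1)$, so it is smooth in
space regardless of the size of its pressure $\Pi-q$. The main point is that
$v$ is much smaller than $u$. In the next statement $L^{a,b}=L^a_tL^b_x$, and
$\|z\|=\max\{|x|,|t|^{1/2}\}$ for $z=(x,t)$.

\begin{prop}\label{key}
Let $m\geq2$ be an integer and $p=\f52+\f5{8m+6}$. Let $(u,\Pi)$ be a suitable
weak solution in $Q(1)$ with $N:=\|u\|_{L^p(Q(1))}\leq1$. Then, with $C=C(m)$,
\begin{gather}
|v(z)|\leq C\iint_{Q(1)}\f{|u(\zeta)|^2}{\|z-\zeta\|^4}\,d\zeta
\quad\text{for a.e. }z\in Q(1),\label{vpoint}\\
\|h\|_{L^{a,\infty}(Q(3/4))}+\|\nabla h\|_{L^{a,\infty}(Q(3/4))}
\leq C\|u\|_{L^{a,2}(Q(1))}\quad\text{for }a\in\{p,\infty\},\label{hest}\\
\|v\|_{L^{10/3}(Q(1/2))}\leq CN^{7/6}.\label{cacc}
\end{gather}
\end{prop}

The proof of Theorem \ref{main} has two parts. The first is the Caccioppoli
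type estimate \eqref{cacc}. Unlike Wolf's local pressure, $q$ has no part that
is linear in $\nabla u$. One fixed test function is therefore enough, and there
is no iteration over radii. In the second part the energy inequality is not
used again. Because $7/6>1$, the bounds \eqref{hest} and \eqref{cacc} show at
once that the scaled $L^p$ norm of $u$ is halved from one scale to the next.
No pressure, drift, force or mean value has to be carried between scales. This
decay makes the integral in \eqref{vpoint} a small linear operator applied to
$|u|$, and we absorb it.

Several ingredients come from earlier work. The use of a high power of a
cut-off function to absorb the cubic term, and the idea of moving this cut-off
inside the singular integral for the pressure, are taken from \cite{WWZ}. The
splitting \eqref{split} is a familiar tool for solutions in Serrin's class; see
\cite{CGPS} for a recent use. Energy estimates for the difference between $u$
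and a more regular field appear, for instance, in \cite{JS,ABP}. Lemma
\ref{stokes} is well known and goes back to the vorticity argument of
\cite{Serrin}. Versions of Lemma \ref{transfer} for particular decompositions
are in \cite{CW17,CLM,Kwon}. Finally, boundedness under Morrey or Kato type
conditions on $u$ is due to O'Leary \cite{OL} and Zhang \cite{Zhang}; we prove
what we need in a few lines by a form of Schur's test. What we add is the
superlinear estimate \eqref{cacc} and the observation that it replaces both the
induction of \cite{WWZ} and the perturbed regularity theory of \cite{Kwon}.

Section \ref{sec2} contains the definition of suitable weak solutions and two
elementary lemmas. We prove Proposition \ref{key} in Section \ref{sec3} and
Theorem \ref{main} in Section \ref{sec4}.

\medskip
\noindent{\bf Notations:}
$B(x,r)$ is the open ball in $\R^3$, and $Q(z,r)=B(x,r)\times(t-r^2,t)$ for
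$z=(x,t)$. The center is omitted when it is the origin. The quantity
$\|z-\zeta\|$ is a metric on $\R^3\times\R$. We abbreviate
$L^{a,b}(B\times I)=L^a(I;L^b(B))$, and repeated indices are summed. Unless
indicated otherwise, constants depend only on $m$, which will be determined by
$\delta$.

\section{Preliminaries}\label{sec2}

\begin{definition}\label{defi}
We call $(u,\Pi)$ a suitable weak solution of \eqref{NS} in $Q(1)$ if
\begin{enumerate}[(1)]
\item $u\in L^{\infty,2}(Q(1))$, $\nabla u\in L^2(Q(1))$ and
$\Pi\in L^{3/2}(Q(1))$;
\item \eqref{NS} holds in $\mathcal D'(Q(1))$;
\item $(\partial_t-\Delta)|u|^2+2|\nabla u|^2+\Div(|u|^2u+2\Pi u)\leq0$ in
$\mathcal D'(Q(1))$.
\end{enumerate}
\end{definition}

If $Q(z_0,r)\subset Q(1)$, then the rescaled pair
\begin{equation}\label{scaling}
r\,u(x_0+rx,t_0+r^2t),\qquad r^2\,\Pi(x_0+rx,t_0+r^2t)
\end{equation}
is again a suitable weak solution in $Q(1)$.

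Besides basic properties of the heat and Laplace equations, we use three
classical facts. First, the H\"older and Sobolev inequalities give
\begin{equation}\label{interp}
\|f\|_{L^{10/3}(Q(1))}\leq
C\big(\|f\|_{L^{\infty,2}(Q(1))}+\|\nabla f\|_{L^2(Q(1))}\big).
\end{equation}
Second, $R_iR_j$ is bounded on $L^b(\R^3)$ for $1<b<\infty$, and it is the sum
of a multiple of the identity and a principal value convolution with a kernel
bounded by $C|x|^{-3}$ (see \cite{Stein}). Third,
$e^{t\Delta}\mathbb P\Div$ is convolution with a kernel $K(\cdot,t)$ that obeys
Oseen's bound (see \cite[Chapter 11]{LR})
\begin{equation}\label{oseen}
|K(x,t)|\leq C(|x|+\sqrt t\,)^{-4},\qquad\text{whence}\qquad
\|K(\cdot,t)\|_{L^1(\R^3)}\leq Ct^{-1/2}.
\end{equation}

The first lemma is an interior estimate for the Stokes system in which the
pressure does not appear.

\begin{lemma}\label{stokes}
Let $1\leq a\leq\infty$, and let $h\in L^{a,1}(Q(1))$ satisfy
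$\partial_th-\Delta h+\nabla\pi=0$ and $\Div h=0$ in $Q(1)$ for some
distribution $\pi$. Then, for $0<\rho<1$ and $k\geq0$,
$$
\|\nabla^kh\|_{L^{a,\infty}(Q(\rho))}\leq C(k,\rho)\|h\|_{L^{a,1}(Q(1))}.
$$
\end{lemma}

\begin{proof}
The vorticity $\omega=\curl h$ solves the heat equation, so it is smooth. Fix
$\rho<\rho_1<\rho_2<1$ and a smooth $\chi$ that equals $1$ on $Q(\rho_2)$ and
vanishes near the parabolic boundary of $Q(1)$. Let $\Gamma$ be the heat
kernel, extended by zero to negative times. For $z\in Q(\rho_1)$, Duhamel's
formula for $\chi\omega$ reads
$$
\omega(z)=\iint_{Q(1)}\Big[(\partial_t\chi+\Delta\chi)(\zeta)\,\Gamma(z-\zeta)
-2\nabla\chi(\zeta)\cdot(\nabla\Gamma)(z-\zeta)\Big]\curl h(\zeta)\,d\zeta .
$$
The bracket vanishes for $\zeta\in Q(\rho_2)$, so each of its derivatives is
bounded uniformly in $z$ and $\zeta$. Moving the curl onto it, we get
$|\nabla^j\omega|\leq C(j,\rho)\|h\|_{L^1(Q(1))}$ on $Q(\rho_1)$ for every $j$.
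For a.e.\ $t\in(-\rho^2,0)$, the interior estimates for the equation
$-\Delta h(t)=\curl\omega(t)$ in $B(\rho_1)$ now give
$$
\|\nabla^kh(t)\|_{L^\infty(B(\rho))}\leq
C(k,\rho)\big(\|h(t)\|_{L^1(B(1))}+\|h\|_{L^1(Q(1))}\big).
$$
It remains to take the $L^a$ norm in time.
\end{proof}

The second lemma says that the local energy inequality survives the subtraction
of a Stokes solution. For a vector field $w$ and a function $P$, set
$$
D(w,P)=(\partial_t-\Delta)|w|^2+2|\nabla w|^2+\Div(|w|^2u+2Pw)
+2w\cdot\big(u\cdot\nabla(u-w)\big).
$$
Condition (3) of Definition \ref{defi} is the statement $D(u,\Pi)\leq0$.

\begin{lemma}\label{transfer}
Let $(u,\Pi)$ satisfy (1) and (2) of Definition \ref{defi}, and let
$O=B\times I\subset Q(1)$ be a cylinder. Suppose that $w\in L^{\infty,1}(O)$
and $P\in L^{3/2}(O)$ solve
\begin{equation}\label{lin}
\partial_tw-\Delta w+\nabla P=-u\cdot\nabla u,\qquad\Div w=0\quad\text{in }O.
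\end{equation}
Then $D(w,P)=D(u,\Pi)$ in $\mathcal D'(O)$.
\end{lemma}

\begin{proof}
Put $h=u-w$ and $\sigma=u+w$. These fields are divergence free, and
$$
(\partial_t-\Delta)h=-\nabla(\Pi-P),\qquad
(\partial_t-\Delta)\sigma=-\nabla(\Pi+P)-2u\cdot\nabla u.
$$
By Lemma \ref{stokes} with $a=\infty$, rescaled to small cylinders, $h$ and
$\nabla h$ are locally bounded. Hence $w\in L^3_{\rm loc}$ and
$\nabla w\in L^2_{\rm loc}$, and $D(w,P)$ is well defined. Multiplying the
first equation by $\sigma$, the second by $h$, and adding, we obtain
\begin{equation}\label{id1}
(\partial_t-\Delta)(|u|^2-|w|^2)+2(|\nabla u|^2-|\nabla w|^2)
+2\Div(\Pi u-Pw)=-2h\cdot(u\cdot\nabla u).
\end{equation}
To justify this, mollify both equations in space and time before multiplying.
Every term passes to the limit because, locally, $u,w\in L^3$,
$\nabla u,\nabla w\in L^2$, $\Pi,P\in L^{3/2}$, $u\cdot\nabla u\in L^1$ and
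$h\in L^\infty$. Next, for a.e.\ $t$ we have $u(t),w(t)\in H^1_{\rm loc}$, and
the product rule gives
\begin{equation}\label{id2}
\Div\big((|u|^2-|w|^2)u\big)-2w\cdot(u\cdot\nabla h)=2h\cdot(u\cdot\nabla u).
\end{equation}
The three products here are locally integrable in $O$, so \eqref{id2} holds in
$\mathcal D'(O)$. The sum of \eqref{id1} and \eqref{id2} is
$D(u,\Pi)-D(w,P)=0$.
\end{proof}

\begin{remark}\label{remwolf}
This remark serves only to match Definition \ref{defi} with the definition in
\cite{WWZ}, where (3) is replaced by Wolf's local energy inequality. Let
$\mathcal W$ be Wolf's projection onto gradients in a ball, and let
$$
\nabla\Pi_h=-\mathcal W(u),\qquad\nabla\Pi_1=\mathcal W(\Delta u),\qquad
\nabla\Pi_2=-\mathcal W(u\cdot\nabla u).
$$
Then $\Pi_h$ is harmonic, and the bounds listed in that definition give
$\nabla\Pi_h\in L^{\infty,2}$, $\Pi_1\in L^2$ and $\Pi_2\in L^{3/2}$. Applying
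$\mathcal W$ to \eqref{NS} gives $\nabla\Pi=\nabla(\partial_t\Pi_h+\Pi_1+\Pi_2)$.
Thus $w=u+\nabla\Pi_h$ and $P=\Pi_1+\Pi_2$ solve \eqref{lin}. Wolf's inequality
is $D(w,P)\leq0$ for this pair; see \cite{W15,Kwon}. (Its display in \cite{WWZ}
omits the factors $2$ and has a stray test function in the pressure terms.) By
Lemma \ref{transfer} it is equivalent to (3).
\end{remark}

\section{Caccioppoli estimate}\label{sec3}

\begin{proof}[Proof of Proposition \ref{key}]
The bound \eqref{vpoint} is immediate from \eqref{split} and \eqref{oseen}.
These also give
$$
\|v(t)\|_{L^1(\R^3)}\leq C\int_{-1}^t(t-s)^{-1/2}\|u(s)\|_{L^2(B(1))}^2\,ds.
$$
Since $p>2$, the function $t^{-1/2}$ belongs to $L^{p/(p-1)}(0,1)$. By Young's
convolution inequality and H\"older's inequality,
\begin{equation}\label{vL1}
\|v\|_{L^{a,1}(Q(1))}\leq C\|u\|_{L^{p,2}(Q(1))}\|u\|_{L^{a,2}(Q(1))}
\leq CN\|u\|_{L^{a,2}(Q(1))},\qquad a\in\{p,\infty\}.
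\end{equation}
By \eqref{interp}, $F$ and hence $q$ belong to $L^{3/2}$. As
$\mathbb P\Div F=\Div F+\nabla q$, the pair $(v,q)$ solves \eqref{lin} in
$Q(1)$. So $h$ solves the Stokes system there, and \eqref{hest} follows from
Lemma \ref{stokes}, \eqref{vL1} and $N\leq1$. Moreover $D(v,q)\leq0$ by Lemma
\ref{transfer}.

We turn to \eqref{cacc}. For the rest of this proof, space-time norms and
integrals are taken over $Q(3/4)$. Fix a smooth function $\eta$ on
$\R^3\times(-\infty,0]$ with $0\leq\eta\leq1$, equal to $1$ on $Q(1/2)$ and
supported in $\overline{Q(3/4)}$. Put
$$
\phi=\eta^m,\qquad\psi=\eta^{m-1},\qquad
E=\|\phi v\|_{L^{\infty,2}}+\|\nabla(\phi v)\|_{L^2}.
$$
Then $E<\infty$, by $v=u-h$ and \eqref{hest} with $a=\infty$. Also
$\|\phi v\|_{L^{10/3}}\leq CE$ by \eqref{interp}. We test $D(v,q)\leq0$ with
$\phi^2$ times smooth approximations of $\mathbf 1_{(-\infty,t)}$. For a.e.\
$t$ this gives
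\begin{align*}
&\int\phi^2|v|^2(x,t)\,dx+2\int_{-1}^t\!\int\phi^2|\nabla v|^2\\
&\qquad\leq\int_{-1}^t\!\int\Big[|v|^2(\partial_t+\Delta)\phi^2
+(|v|^2u+2qv)\cdot\nabla\phi^2-2\phi^2v\cdot(u\cdot\nabla h)\Big].
\end{align*}
Since $|\nabla\phi^2|\leq C\phi\psi$, it follows that
\begin{equation}\label{energy}
E^2\leq C\|v\|_{L^2}^2
+C\iint|\phi v|\,\big(|u||\nabla h|+\psi|v||u|+|\psi q|\big).
\end{equation}

By \eqref{vL1} and \eqref{hest} with $a=p$, we have $\|v\|_{L^1}\leq CN^2$ and
$\|v\|_{L^p}\leq\|u\|_{L^p}+\|h\|_{L^p}\leq CN$. Therefore
\begin{equation}\label{t1}
\|v\|_{L^2}\leq\|v\|_{L^1}^{1/6}\|v\|_{L^{5/2}}^{5/6}\leq CN^{7/6}.
\end{equation}
We estimate the terms that multiply $|\phi v|$ in \eqref{energy} either in
$L^{1,2}$ or in $L^{10/7}$. First, by \eqref{hest},
\begin{equation}\label{t2}
\big\||u|(|h|+|\nabla h|)\big\|_{L^{1,2}}
\leq\|u\|_{L^2}\big\||h|+|\nabla h|\big\|_{L^{2,\infty}}\leq CN^2.
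\end{equation}
Next, $\psi|v|=|\phi v|^{1-1/m}|v|^{1/m}$, and the choice
$p=\f{10(m+1)}{4m+3}$ means that
$\f7{10}=(1-\f1m)\f3{10}+(1+\f1m)\f1p$. H\"older's inequality gives
\begin{equation}\label{t3}
\big\|\psi|v||u|\big\|_{L^{10/7}}
\leq\|\phi v\|_{L^{10/3}}^{1-\f1m}\|v\|_{L^p}^{\f1m}\|u\|_{L^p}
\leq CN^{1+\f1m}E^{1-\f1m}.
\end{equation}
Finally, we write
$$
\psi q=R_iR_j(\psi v_iu_j)+R_iR_j(\psi h_iu_j)+G,\qquad
G=\psi R_iR_jF_{ij}-R_iR_j(\psi F_{ij}).
$$
Since $R_iR_j$ is bounded on $L^{10/7}(\R^3)$ and on $L^2(\R^3)$, the first
term obeys the bound \eqref{t3} and the second obeys the bound \eqref{t2}.
Since $|\psi(x,t)-\psi(y,t)|\leq C|x-y|$, the commutator satisfies
$$
|G(x,t)|\leq C\int_{B(1)}\f{|u(y,t)|^2}{|x-y|^2}\,dy .
$$
Now $|x|^{-2}\in L^{10/7}(B(2))$ and $\f7{10}+\f45=1+\f12$. Young's convolution
inequality gives $\|G(t)\|_{L^2(B(1))}\leq C\|u(t)\|_{L^{5/2}(B(1))}^2$, and so
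$\|G\|_{L^{1,2}}\leq CN^2$.

In \eqref{energy} we pair the $L^{1,2}$ terms with $\|\phi v\|_{L^{\infty,2}}$
and the $L^{10/7}$ terms with $\|\phi v\|_{L^{10/3}}$. Together with
\eqref{t1}, this yields
$$
E^2\leq CN^{7/3}+CN^2E+CN^{1+\f1m}E^{2-\f1m}.
$$
Both powers of $E$ on the right are less than $2$, and $E$ is finite. By
Young's inequality and $N\leq1$,
$$
E^2\leq C\big(N^{7/3}+N^4+N^{2m+2}\big)\leq CN^{7/3}.
$$
As $\phi=1$ on $Q(1/2)$, this proves \eqref{cacc}.
\end{proof}

\section{Iteration and proof of Theorem \ref{main}}\label{sec4}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $m\geq2$ so large that $p=\f52+\f5{8m+6}\leq\f52+\delta$. By H\"older's
inequality and \eqref{small}, we can make $N=\|u\|_{L^p(Q(1))}$ as small as we
wish by the choice of $\varepsilon$. For $Q(z,r)\subset Q(1)$ let
$$
Y(z,r)=r^{1-\f5p}\|u\|_{L^p(Q(z,r))}.
$$
This is the $L^p(Q(1))$ norm of the velocity after the rescaling
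\eqref{scaling} about $z$.

\medskip
\emph{Step 1: decay.}
Suppose that $Y(z,r)\leq1$, and let $v+h$ be the splitting of the rescaled
velocity. For $0<\theta\leq1/2$, Proposition \ref{key} and $5/2<p<10/3$ give
\begin{align*}
Y(z,\theta r)&\leq C\theta^{1-\f5p}
\Big(\theta^{\f3p}\|h\|_{L^{p,\infty}(Q(1/2))}+\|v\|_{L^{10/3}(Q(1/2))}\Big)\\
&\leq C_0\Big(\theta^{\f15}+\theta^{-1}Y(z,r)^{\f16}\Big)Y(z,r).
\end{align*}
Fix $\theta$ with $C_0\theta^{1/5}\leq1/4$, and then $\varepsilon_0\in(0,1]$
with $C_0\theta^{-1}\varepsilon_0^{1/6}\leq1/4$. Then
$$
Y(z,r)\leq\varepsilon_0\quad\Longrightarrow\quad
Y(z,\theta r)\leq\tfrac12Y(z,r).
$$
For $z\in\overline{Q(1/2)}$ we have $Q(z,1/2)\subset Q(1)$ and
$Y(z,1/2)\leq2N$. If $2N\leq\varepsilon_0$, it follows that
$Y(z,\theta^k/2)\leq2^{1-k}N$ for all $k\geq0$. Define $\alpha>0$ by
$\theta^\alpha=1/2$. Comparing an arbitrary radius with the next larger radius
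of the form $\theta^k/2$, we obtain
\begin{equation}\label{morrey}
Y(z,r)\leq C_1Nr^\alpha\qquad
\text{for }z\in\overline{Q(1/2)},\ 0<r\leq1/2.
\end{equation}

Let $z=(x,t)\in Q(1/2)$ and $r\leq1/4$. The set
$\{\zeta\in Q(1/2):\|z-\zeta\|<r\}$ lies in $Q(z',2r)$, where
$z'=(x,\min\{t+r^2,0\})\in\overline{Q(1/2)}$. By H\"older's inequality and
\eqref{morrey}, the integral of $|u|$ over this set is at most
$Cr^4Y(z',2r)\leq CNr^{4+\alpha}$. Summing over dyadic shells around $z$, we
find
\begin{equation}\label{kato}
\sup_{z\in Q(1/2)}\iint_{Q(1/2)}\f{|u(\zeta)|}{\|z-\zeta\|^4}\,d\zeta
\leq C\|u\|_{L^1(Q(1))}+CN\sum_{k\geq2}2^{-k\alpha}\leq CN.
\end{equation}

\medskip
\emph{Step 2: boundedness.}
Let $M=\|u\|_{L^{\infty,2}(Q(1))}$ and $d(z)=\f12-\|z\|$, and assume
$C_1N\leq1$. Given $z_0\in Q(1/2)$, put $r=d(z_0)/2$. Then $r<d<3r$ on
$Q(z_0,r)$, and in particular $Q(z_0,r)\subset Q(1/2)$. By \eqref{morrey} we
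have $Y(z_0,r)\leq1$, so Proposition \ref{key} applies to the rescaled
solution. Scaling back \eqref{vpoint}, and \eqref{hest} with $a=\infty$, we get
$$
|u(z)|\leq Cr^{-3/2}M
+C\iint_{Q(z_0,r)}\f{|u(\zeta)|^2}{\|z-\zeta\|^4}\,d\zeta
\qquad\text{for a.e. }z\in Q(z_0,r/2).
$$
The open cylinders $Q(z_0,d(z_0)/4)$ cover $Q(1/2)$, as one sees by taking
$z_0$ slightly later in time than a given point, and countably many of them
suffice. Hence $f=d^{3/2}|u|$ satisfies
\begin{equation}\label{fT}
f\leq C_2M+Tf\quad\text{a.e.\ in }Q(1/2),\qquad\text{where}\quad
Tf(z)=C_2\iint_{Q(1/2)}\f{|u(\zeta)|f(\zeta)}{\|z-\zeta\|^4}\,d\zeta .
\end{equation}
By \eqref{kato}, we have $T1\leq1/2$ on $Q(1/2)$ once $N$ is small enough.

Let $g=\max\{f-2C_2M,0\}$. Since $f\leq g+2C_2M$, we have $Tf\leq Tg+C_2M$, and
\eqref{fT} gives $g\leq Tg$. We multiply by $|u|$ and integrate over $Q(1/2)$.
The kernel $\|z-\zeta\|^{-4}$ is symmetric, so Tonelli's theorem yields
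$$
\iint|u|\,g\leq\iint|u|\,Tg=\iint|u|\,g\;T1\leq\f12\iint|u|\,g .
$$
These integrals are finite, because $0\leq g\leq|u|$ and $u\in L^2(Q(1))$.
Therefore $\iint g^2\leq\iint|u|\,g=0$. This means that
$|u|\leq2C_2Md^{-3/2}$ a.e.\ in $Q(1/2)$. Since $d>1/4$ on $Q(1/4)$, we obtain
\eqref{bound} with $C=16C_2$.
\end{proof}

\end{document}
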